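\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\lr}{lr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}

\title{Linear extensions of random orders and the left-right meet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for each $d\geq2$, there is a constant $c_d$ such that a random $d$-dimensional order on $n$ points has $((c_d+o(1))n^{1-1/d})^n$ linear extensions with high probability. The earlier upper and lower bounds, due to Brightwell and to Bollob\'as--Brightwell--Sidorenko, differ by an exponential factor.

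In dimension two we also prove that $c_2$ is strictly larger than the lower bound given by Sidorenko's inequality. That inequality is therefore exponentially far from equality for almost every permutation. The proof uses the \textit{left-right meet} of Gaetz and Gao to select Bruhat-greatest factorizations, and then plants many local obstructions to maximality in them.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{random $d$-dimensional order} $P_d(n)$, introduced by Winkler \cite{Winkler}, consists of $n$ independent uniform points of $[0,1]^d$, compared coordinatewise. Write $e(P)$ for the number of linear extensions of a poset $P$; see \cite{Chan-Pak} for a survey. Brightwell \cite{Brightwell} showed that $\log e(P_d(n))$ is concentrated about its mean and that, with high probability (whp),
\[
\ee^{-2}\leq\frac{e(P_d(n))^{1/n}}{n^{1-1/d}}\leq 2d.
\]

More is known when $d=2$. Reflecting one coordinate turns a two-dimensional order $P$ into a second order $\overline P$, whose comparable pairs are the incomparable pairs of $P$. Sidorenko \cite{Sidorenko} proved that $e(P)e(\overline P)\geq n!$. Bollob\'as, Brightwell and Sidorenko \cite{BBS} proved the reverse inequality $e(P)e(\overline P)\leq(\pi/2+o(1))^n\,n!$. Together with concentration, these give whp
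\begin{equation}\label{eq:BBS}
-o(1)\leq\frac1n\log\frac{e(P_2(n))}{\sqrt{n!}}\leq\frac12\log\frac\pi2+o(1).
\end{equation}

These estimates leave two questions: whether the normalized counts converge, and whether Sidorenko's inequality gives the true exponent. To our knowledge both have remained open. We answer the first in every dimension.

\begin{thm}\label{thm:limit}
For each $d\geq2$ there is a constant $0<c_d<\infty$ such that
\[
\frac{e(P_d(n))^{1/n}}{n^{1-1/d}}\longrightarrow c_d\quad\text{in probability.}
\]
\end{thm}

\noindent Thus the middle term of \eqref{eq:BBS} converges in probability to $\mu\coloneqq\frac12+\log c_2$, and $0\leq\mu\leq\frac12\log\frac\pi2$. The second question has a negative answer.

\begin{thm}\label{thm:strict}
We have $\mu>0$. Consequently there is $c>0$ such that $P=P_2(n)$ satisfies $e(P)e(\overline P)\geq(1+c)^n\,n!$ whp.
\end{thm}

The idea behind Theorem~\ref{thm:strict} comes from Gaetz and Gao \cite{GG-Bruhat}. They prove that a principal left weak order ideal and a principal right weak order ideal of a Coxeter group have a Bruhat-greatest common element, their \emph{left-right meet}. This supplies a distinguished point in each fiber of a surjection, first found for the symmetric group in \cite{GG-splittings}, that implies Sidorenko's inequality. They then show that the surjection fails to be injective in the non-separable case by exhibiting one \emph{witness}. We use the maximality of the distinguished points to show that they contain no local witnesses. Witnesses planted in them can therefore be located afterwards, and a random order has room for linearly many.

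The counting in this last step is modeled on Kesten's pattern theorem \cite{Kesten}. Theorem~\ref{thm:limit} is proved separately, by a variational argument of the kind used for increasing subsequences \cite{DZ}, domino tilings \cite{CKP} and standard tableaux \cite{MPT}. We do not determine any of the constants $c_d$, and our lower bound on $\mu$ is extremely small.

The two theorems together give the size of a typical weak order ideal. For $U\subseteq S_n$, let $S_n/U=\{a\mid\ell(az)=\ell(a)+\ell(z)\text{ for all }z\in U\}$ be the generalized quotient of Bj\"orner and Wachs \cite{BW}.

\begin{cor}\label{cor:weak}
Let $w\in S_n$ be uniformly random and let $U=[\id,w]_R$. Then whp both $|U|$ and $|S_n/U|$ equal $\sqrt{n!}\,\ee^{(\mu+o(1))n}$. In particular, the average fiber of the multiplication map $S_n/U\times U\to S_n$ is exponentially large.
\end{cor}

\subsection*{Outline}
Section~\ref{sec:prelim} collects facts about order polytopes, random orders and the left-right meet. Section~\ref{sec:canonical} uses the meet to define canonical labelings of a planar point set. Section~\ref{sec:limit} proves Theorem~\ref{thm:limit}. Section~\ref{sec:strict} plants witnesses in canonical labelings and proves Theorem~\ref{thm:strict} and Corollary~\ref{cor:weak}.

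\section{Preliminaries}\label{sec:prelim}

\subsection{Order polytopes}
Let $P$ be a poset with $r$ elements and let $T>0$. The order-preserving maps $u\colon P\to[0,T]$ form a polytope of volume
\[
V_T(P)\coloneqq T^re(P)/r!.
\]
For $w\in\R_{\geq0}^P$, let $\|w\|$ be the largest sum of $w$ along a chain. By a theorem of Stanley \cite{Stanley}, the \emph{transfer map}
\begin{equation}\label{eq:transfer}
w_p=\min\bigl(\{u_q\mid q>p\}\cup\{T\}\bigr)-u_p
\end{equation}
is a volume-preserving bijection from this polytope onto $\{w\geq0\mid\|w\|\leq T\}$. The \emph{height} and \emph{width} of $P$ are the largest sizes of a chain and of an antichain. Subsets of a poset carry the induced order.

\begin{lem}\label{lem:basic}
Let $P$ have $r$ elements, height at most $H$ and width at most $W$. Then:
\begin{enumerate}
\item $(T/H)^r\leq V_T(P)\leq(TW)^r/r!\leq\ee^{TW}$;
\item $e(P\setminus I)\,e(I)\leq e(P)\leq r^{|I|}\,e(P\setminus I)$ for every $I\subseteq P$.
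\end{enumerate}
\end{lem}
\begin{proof}
The cube $[0,T/H]^P$ lies in the image of \eqref{eq:transfer}. By Dilworth's theorem, $P$ is a disjoint union of $W$ chains, of sizes $r_i\geq0$. So $V_T(P)\leq\prod_iT^{r_i}/r_i!\leq(TW)^r/r!$, proving (1).

The transfer map also gives $e(P)=\int_{w\geq0}\ee^{-\|w\|}\,dw$. The first inequality in (2) follows because $\|w\|\leq\|w|_{P\setminus I}\|+\|w|_I\|$. For the second, a linear extension is determined by its restriction to $P\setminus I$ and the positions of the elements of $I$.
\end{proof}

\subsection{Random orders}
Let $\Pi$ be a Poisson process of intensity $1$ in $\R^d$, ordered coordinatewise, and let $X_L=\Pi\cap[0,L]^d$. The expected number of $j$-element chains in $X_L$ is $L^{dj}/j!^d\leq(\ee L/j)^{dj}$. Brightwell \cite{Brightwell} proved that the width of $P_d(n)$ is $O(n^{1-1/d})$ whp. Hence there is $K=K(d)$ such that, whp as $L\to\infty$,
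\begin{equation}\label{eq:typical}
|X_L|=(1+o(1))L^d,\qquad\operatorname{height}(X_L)\leq3L,\qquad\operatorname{width}(X_L)\leq KL^{d-1}.
\end{equation}

We use the Poincar\'e inequality \cite[Thm.~18.7]{LP}: a square-integrable function $F$ of $\Pi$ satisfies $\operatorname{Var}F\leq\int\E\,(F(\Pi\cup\{p\})-F(\Pi))^2\,dp$.

\subsection{The left-right meet}
See \cite{BB} for the left weak, right weak and Bruhat orders $\leq_L,\leq_R,\leq_B$ on $S_n$. Put $\Inv(a)=\{(i,j)\mid i<j,\ a(i)>a(j)\}$ and $\ell(a)=|\Inv(a)|$. A product $ab$ is \emph{reduced} if $\ell(ab)=\ell(a)+\ell(b)$. We need three standard facts:
\begin{itemize}
\item $b\leq_L\sigma$, or equivalently $b^{-1}\leq_R\sigma^{-1}$, holds exactly when $\Inv(b)\subseteq\Inv(\sigma)$;
\item $a\sigma^{-1}$ is reduced exactly when $\Inv(a)\cap\Inv(\sigma)=\emptyset$;
\item exchanging two entries that appear in increasing order moves a permutation strictly up in Bruhat order.
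\end{itemize}

\begin{thm}[{\cite[Thm.~1.1 and Lem.~4.2]{GG-Bruhat}}]\label{thm:meet}
For $w,y\in S_n$, the set $[\id,w]_L\cap[\id,y]_R$ has a greatest element $z=\lr(w,y)$ in Bruhat order. Moreover, the product of $wz^{-1}$ and $y$ is reduced.
\end{thm}

\section{Canonical labelings}\label{sec:canonical}

Fix $L>0$. A finite set $X\subset[0,L]^2$ is \emph{generic} if no two of its points share a coordinate. Write $p=(x_p,y_p)$. The set $X$ carries two orders. For $x_p<x_q$, we have $p<q$ in $P_X$ if $y_p<y_q$, and $p<q$ in $\overline P_X$ if $y_p>y_q$. With $n=|X|$, put
\[
M(X)\coloneqq\frac{e(P_X)\,e(\overline P_X)}{n!},\qquad\omega(n)\coloneqq\frac{L^{2n}}{n!}.
\]
A \emph{labeling} of $X$ is a map $\phi=(u,v)\colon X\to[0,L]^2$ such that $u$ and $v$ are injective, $u$ is increasing on $P_X$, and $v$ is increasing on $\overline P_X$. The labelings form a subset of $\R^{2n}$ of volume
\begin{equation}\label{eq:volume}
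V_L(P_X)\,V_L(\overline P_X)=M(X)\,\omega(n).
\end{equation}
List $X$ as $p_1,\ldots,p_n$ by increasing $x$-coordinate. Let $\sigma(i)$, $b_\phi(i)$ and $a_\phi(i)$ be the ranks of $p_i$ under $y$, $u$ and $v$, respectively.

\begin{lem}\label{lem:canonical}
Let $Y\subset[0,L]^2$ be generic with $|Y|=n$. Among the labelings of $X$ with image $Y$, there is a unique one whose permutation $b_\phi$ is Bruhat-greatest.
\end{lem}
\begin{proof}
Let $w\in S_n$ send the $u$-rank of each point of $Y$ to its $v$-rank. A bijection $\phi\colon X\to Y$ is determined by $z=b_\phi^{-1}$, and then $a_\phi=wz^{-1}$. It is a labeling exactly when $\Inv(b_\phi)\subseteq\Inv(\sigma)$ and $\Inv(a_\phi)\cap\Inv(\sigma)=\emptyset$. That is,
\begin{equation}\label{eq:labeling}
z\leq_R\sigma^{-1}\quad\text{and}\quad a_\phi\cdot\sigma^{-1}\text{ is reduced.}
\end{equation}
If \eqref{eq:labeling} holds, then $w=a_\phi z$ is reduced, so $z\leq_Lw$ and hence $z\leq_B\lr(w,\sigma^{-1})$. By Theorem~\ref{thm:meet}, the element $\lr(w,\sigma^{-1})$ itself satisfies \eqref{eq:labeling}. The lemma follows, since inversion preserves Bruhat order.
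\end{proof}

We call these greatest labelings \emph{canonical}. There is exactly one for each generic $Y$. So the canonical labelings have total volume $\omega(n)$, and the image of a uniformly random canonical labeling is a uniformly random $n$-point set. Comparing with \eqref{eq:volume} recovers Sidorenko's inequality $M(X)\geq1$.

Now let $G=\{g_1,g_2,g_3,g_4\}\subseteq X$ be listed by increasing $x$-coordinate, with $y$-coordinates in relative order $2413$. Say that $\phi=(u,v)$ is \emph{low} on $G$ if the values of $u$ and $v$ on $G$ have relative orders $1234$ and $3142$, respectively. The \emph{switch} of $\phi$ at $G$ is the map that agrees with $\phi$ outside $G$ and sends
\[
g_1\mapsto\phi(g_2),\qquad g_2\mapsto\phi(g_4),\qquad g_3\mapsto\phi(g_1),\qquad g_4\mapsto\phi(g_3).
\]
After the switch, the relative orders are $2413$ and $1234$. The relations of $\overline P_G$ are $g_1<g_3$, $g_2<g_3$ and $g_2<g_4$. Thus a low map and its switch both restrict to labelings of $G$.

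\begin{defin}
The set $G$ is a \emph{witness} for a labeling $\phi$ of $X$ if $\phi$ is low on $G$ and the switch of $\phi$ at $G$ is again a labeling of $X$.
\end{defin}

\begin{lem}\label{lem:no-witness}
A canonical labeling has no witness.
\end{lem}
\begin{proof}
A switch preserves the image of $\phi$. It changes four entries of $b_\phi$ through the steps $1234\to2134\to2314\to2413$. Each step goes strictly up in Bruhat order.
\end{proof}

We also need to know that adding a few points cannot reduce $M$ by much.

\begin{lem}\label{lem:delete}
If $I\subseteq X$, then $M(X\setminus I)\leq\binom n{|I|}M(X)$.
\end{lem}
\begin{proof}
Applying Lemma~\ref{lem:basic}(2) to both orders gives $\binom n{|I|}M(X)\geq M(X\setminus I)M(I)$, and $M(I)\geq1$.
\end{proof}

\section{The convergence theorem}\label{sec:limit}

We first study the Poisson model. Put
\begin{align*}
\overline f&=\inf\{a\mid\log V_L(X_L)\leq aL^d\text{ whp}\},\\
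\underline f&=\sup\{a\mid\log V_L(X_L)\geq aL^d\text{ whp}\}.
\end{align*}
Both are finite by \eqref{eq:typical} and Lemma~\ref{lem:basic}(1), and $\underline f\leq\overline f$. To prove equality, we bound both in terms of the same local quantity.

Fix a small $\delta>0$. We write $\xi(\delta)$ for any quantity that depends only on $d$ and $\delta$ and tends to $0$ with $\delta$.

\subsection{Slabs}
Let $t(x)=x_1+\cdots+x_d$ and $\mathbf1=(1,\ldots,1)$. Let $\|\cdot\|_\infty$ be the maximum norm with respect to a fixed orthonormal basis of $\ker t$. Define
\[
C_T=\{y+s\mathbf1/d\mid y\in\ker t,\ \|y\|_\infty\leq T/(2\delta),\ |s|\leq T/2\}.
\]
The function $t$ ranges over an interval of length $T$ on $C_T$. Set
\[
\varphi(T)=\frac{\E\log V_T(\Pi\cap C_T)}{\vol C_T},\qquad\kappa=\limsup_{T\to\infty}\varphi(T).
\]

\begin{lem}\label{lem:slab}
The number $\kappa$ is finite, and $\log V_T(\Pi\cap C_T)\leq(\kappa+o(1))\vol C_T$ whp as $T\to\infty$.
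\end{lem}
\begin{proof}
By Lemma~\ref{lem:basic}(2), adding a point to an $N$-point set changes $\log V_T$ by at most $|\log T|+\log(N+1)$. The Poincar\'e inequality bounds the variance of $\log V_T(\Pi\cap C_T)$ by $O(T^d\log^2T)$. So $\log V_T(\Pi\cap C_T)/\vol C_T-\varphi(T)\to0$ in probability. Since $C_T$ lies in a cube of side $O(T)$, the first term is bounded whp, by \eqref{eq:typical} and Lemma~\ref{lem:basic}(1). Hence $\varphi(T)$ is bounded for large $T$.
\end{proof}

For $g\in(0,\infty)^d$, let $\gamma=(g_1\cdots g_d)^{1/d}$ and $D_g=\operatorname{diag}(g_1/\gamma,\ldots,g_d/\gamma)$. The map $D_g$ preserves volume and order, and $g\cdot x=\gamma\,t(D_gx)$. A \emph{slab} of slope $g$ and thickness $T$ is a translate of $D_g^{-1}C_T$. On such a slab, $g\cdot x$ ranges over an interval of length $\gamma T$. The points of $\Pi$ in it form a poset with the same law as $\Pi\cap C_T$.

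Let $\mathcal H$ be the set of functions $(1-\delta)h_0+\delta t/d$, where $h_0\colon[0,1]^d\to[0,1]$ is weakly order-preserving. By Tychonoff's theorem, $\mathcal H$ is compact in the topology of pointwise convergence.

\begin{lem}\label{lem:tiling}
For each $h\in\mathcal H$ there are finitely many disjoint slabs $\tau_j\subset(0,1)^d$, of total volume at least $1-\delta$, with the following property. Let $g_j$, $\gamma_j$, $T_j$ be the data of $\tau_j$. Then there is an affine function $a_j$ with gradient $g_j$ such that
\begin{equation}\label{eq:affine}
|h-a_j|\leq\delta\gamma_jT_j\quad\text{on a neighborhood of }\tau_j.
\end{equation}
\end{lem}
\begin{proof}
An order-preserving function of $d$ variables is Fr\'echet differentiable almost everywhere \cite{CC}. At an interior point $z$ of differentiability, all partial derivatives of $h$ are at least $\delta/d$. Every sufficiently small slab centered at $z$ with slope $\nabla h(z)$ satisfies \eqref{eq:affine}, with the tangent affine function. These slabs are homothetic and shrink to $z$. Now apply Vitali's covering theorem, in the form that allows the shape of the sets to depend on the point \cite[Ch.~IV, \S3]{Saks}.
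\end{proof}

\subsection{Proof of Theorem~\ref{thm:limit}}
Fix such a family of slabs for every $h\in\mathcal H$, and put
\[
\Sigma(h)=\sum_j(\kappa+\log\gamma_j)\vol\tau_j.
\]

\begin{claim}\label{claim:upper}
There is $h\in\mathcal H$ with $\overline f\leq\Sigma(h)+\xi(\delta)$.
\end{claim}
\begin{proof}
Fix $h$. For each $j$, choose a finite grid in the neighborhood from \eqref{eq:affine}. Take it so fine that every $z\in\tau_j$ lies between grid points $z^-\leq z\leq z^+$ with $a_j(z^+)-a_j(z^-)\leq\delta\gamma_jT_j$. Let $\mathcal N(h)$ be the open set of $h'\in\mathcal H$ with $|h'-h|<\delta\gamma_jT_j$ on the $j$th grid, for every $j$. By monotonicity, each $h'\in\mathcal N(h)$ satisfies $|h'-a_j|\leq3\delta\gamma_jT_j$ on $\tau_j$. So the values of all such $h'$ on $\tau_j$ lie in one interval of length $(1+6\delta)\gamma_jT_j$. By compactness, there is a finite set $F\subset\mathcal H$, independent of $L$, such that the sets $\mathcal N(h)$ with $h\in F$ cover $\mathcal H$.

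Every order-preserving $u\colon X_L\to[0,L]$ has the order-preserving extension $z\mapsto\max(\{u_p\mid p\leq z\}\cup\{0\})$ to $[0,L]^d$. Hence $u'=(1-\delta)u+\delta t/d$ is the restriction of $z\mapsto Lh'(z/L)$ for some $h'\in\mathcal H$. The map $u\mapsto u'$ multiplies volume by $(1-\delta)^{|X_L|}$. Let $I_h$ be the set of points of $X_L$ outside the slabs $L\tau_j$ of $h$. Ignoring the relations between different parts, we get
\begin{equation}\label{eq:upper}
(1-\delta)^{|X_L|}V_L(X_L)\leq\sum_{h\in F}V_L(I_h)\prod_jV_{(1+6\delta)\gamma_jT_jL}(\Pi\cap L\tau_j).
\end{equation}
Recall that $V_{cT}(P)=c^{|P|}V_T(P)$. By Lemma~\ref{lem:slab}, whp the logarithm of the $j$th factor in the product is at most
\[
\bigl(\kappa+\log\gamma_j+\log(1+6\delta)+o(1)\bigr)L^d\vol\tau_j.
\]
Also $r=|I_h|\leq2\delta L^d$ whp. Then \eqref{eq:typical} and Lemma~\ref{lem:basic}(1) give $V_L(I_h)\leq(KL^d)^r/r!\leq\exp(\xi(\delta)L^d)$. Since $F$ is finite, \eqref{eq:upper} yields $\overline f\leq\max_{h\in F}\Sigma(h)+\xi(\delta)$.
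\end{proof}

\begin{claim}\label{claim:lower}
There is $\beta=\beta(d,\delta)>0$, tending to $0$ with $\delta$, such that $\underline f\geq(1-\beta)\Sigma(h)-\xi(\delta)$ for every $h\in\mathcal H$.
\end{claim}
\begin{proof}
Fix $T$ with $\varphi(T)\geq\kappa-\delta$. We will use repeatedly that
\begin{equation}\label{eq:cone}
p\leq q\quad\Longrightarrow\quad\|q-p\|_2\leq t(q)-t(p).
\end{equation}

Apply $D_{g_j}$ and a translation to identify $L\tau_j$ with $C_{LT_j}$. Cut space into layers $iT\leq t\leq(i+1)T$. In each layer, place a periodic array of translates of $C_T$, leaving gaps of width $2T$ in the directions of $\ker t$. By \eqref{eq:cone}, points in different translates of the same layer are incomparable. Keep the translates that lie in $C_{LT_j}$ at Euclidean distance at least $2\delta LT_j$ from its boundary, and call their preimages in $L\tau_j$ \emph{tiles}. As $L\to\infty$, the proportion of $L\tau_j$ covered by tiles tends to
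\[
1-\beta\coloneqq(1-4\delta\sqrt d)(1-4\delta^2)^{d-1}(1+2\delta)^{-(d-1)},
\]
which does not depend on $h$ or $j$.

Write $A_j(z)=La_j(z/L)$ and $h_L(z)=Lh(z/L)$. On a tile in $L\tau_j$, the range of $A_j$ is an interval of length $\gamma_jT$. For each tile, choose any order-preserving map from its points of $\Pi$ into this interval. Together these define a map $u$ on the set $X'$ of all points of $\Pi$ in tiles. We check that, for large $L$, the map $u$ is order-preserving with values in $[0,L]$.

Comparable points in different tiles of one slab $L\tau_j$ lie in different layers, and their intervals are in the right order. Next, let $p\in X'\cap L\tau_j$, and let $z\geq p$ lie on the boundary of $L\tau_j$. By \eqref{eq:cone}, we have $A_j(z)-A_j(p)\geq2\delta\gamma_jT_jL$. So, for large $L$, \eqref{eq:affine} gives
\[
h_L(z)\geq A_j(p)+\delta\gamma_jT_jL\geq A_j(p)+\gamma_jT\geq u_p.
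\]
Likewise $h_L(z)\leq u_p$ for boundary points $z\leq p$. In particular $0\leq u_p\leq L$. If $p\leq q$ lie in different slabs, the segment from $p$ to $q$ leaves the first slab at a point $z$ and enters the second at a point $z'\geq z$. Then $u_p\leq h_L(z)\leq h_L(z')\leq u_q$, as required.

Thus $V_L(X')$ is at least the product, over all $j$ and all tiles $\tau\subset L\tau_j$, of $V_{\gamma_jT}(\Pi\cap\tau)$. For fixed $j$, the logarithms of these factors are independent and identically distributed, with mean $(\varphi(T)+\log\gamma_j)\vol C_T$. By the law of large numbers, whp
\[
\log V_L(X')\geq\bigl((1-\beta)\Sigma(h)-\delta-o(1)\bigr)L^d.
\]
Finally, $I=X_L\setminus X'$ has at most $2(\delta+\beta)L^d$ points whp. By Lemma~\ref{lem:basic} and \eqref{eq:typical},
\[
V_L(X_L)\geq\binom{|X_L|}{|I|}^{-1}V_L(I)\,V_L(X')\geq\binom{|X_L|}{|I|}^{-1}3^{-|I|}\,V_L(X')\geq\ee^{-\xi(\delta)L^d}V_L(X').\qedhere
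\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The two claims give $\underline f\geq(1-\beta)(\overline f-\xi(\delta))-\xi(\delta)$. Letting $\delta\to0$ shows that $\underline f=\overline f\eqqcolon f$. Hence
\begin{equation}\label{eq:poisson-limit}
L^{-d}\log V_L(X_L)\longrightarrow f\quad\text{in probability.}
\end{equation}
Take $L=n^{1/d}$. We obtain a copy of $P_d(n)$ from $X_L$ by adding or deleting $\bigl||X_L|-n\bigr|$ random points, and this number is at most $n^{2/3}$ whp. By Lemma~\ref{lem:basic}(2), doing so changes $\log e$ by $o(n)$. Stirling's formula then gives
\[
\log e(P_d(n))=(1-1/d)\,n\log n+(f-1+o(1))\,n\quad\text{whp},
\]
so the theorem holds with $c_d=\ee^{f-1}$.
\end{proof}

\section{The strict inequality}\label{sec:strict}

From now on $d=2$ and $X=X_L$. The orders $P_X$ and $\overline P_X$ have the same law, and $\log\omega(|X|)=(1+o(1))L^2$ whp. So \eqref{eq:volume} and \eqref{eq:poisson-limit} give
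\begin{equation}\label{eq:M-limit}
L^{-2}\log M(X)\longrightarrow2f-1=2\mu\quad\text{in probability.}
\end{equation}
It is therefore enough to show that $\log M(X)$ is at least a positive constant times $L^2$ with probability bounded away from zero.

Throughout, $\epsilon=10^{-8}$. We will choose constants $R\geq2$, $0<\delta\leq1$ and $0<\lambda<1$, in that order, and then let $L\to\infty$ through multiples of $\delta$. This $\delta$ is unrelated to that of Section~\ref{sec:limit}.

\subsection{Free points}
Let $\phi=(u,v)$ be a labeling of a generic set $Z\subset[0,L]^2$. An ordered pair $(p,q)$ of distinct points is \emph{tight} if one of the following holds:
\begin{enumerate}
\item[(T1)] $x_q\geq x_p-2\delta$, \ $y_q\geq y_p-2\delta$ \ and \ $u_q\leq u_p+2\delta$;
\item[(T2)] $x_q\geq x_p-2\delta$, \ $y_q\leq y_p+2\delta$ \ and \ $v_q\leq v_p+2\delta$.
\end{enumerate}
A point $p$ is \emph{free} if it belongs to no tight pair and $\phi(p)\in[\delta,L-\delta]^2$. If $p$ is free, then the conditions that a labeling imposes between $p$ and any other point $q$ survive any change of at most $\delta$ in each of $x,y,u,v$ at both points.

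A point of $Z$ is \emph{crowded} if another point of $Z$ is within $R$ of it in one coordinate and within $2\delta$ of it in the other. Call $Z$ \emph{regular} if $|Z|\leq2L^2$, both $P_Z$ and $\overline P_Z$ have height at most $3L$, and at most $\epsilon L^2$ points are crowded. Subsets of regular sets are regular.

\begin{lem}\label{lem:free}
There are $R$ and $\delta$ with $1600R\delta\leq\epsilon$ such that the following holds for all large $L$. If $Z$ is regular, then the expected number of non-free points in a uniformly random canonical labeling of $Z$ is at most $14\epsilon L^2$.
\end{lem}
\begin{proof}
Choose $R$ large and then $\delta$ small, so that $1600R\delta\leq\epsilon$ and
\[
\rho\coloneqq\max\{4\ee/(\epsilon R),\,2\delta\}\leq\ee^{-9/\epsilon}.
\]
Put $m=\lceil\epsilon L^2\rceil$. Antichains of either order on $Z$ are chains of the other. So by Lemma~\ref{lem:basic}(1), every subset of $Z$, with either order, has $V_L\leq\ee^{3L^2}$.

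Suppose that $p$ is not crowded and $(p,q)$ satisfies (T1). Then at least one of the following holds:
\[
\text{(i) }x_q>x_p+R,\qquad\text{(ii) }y_q>y_p+R,\qquad\text{(iii) }p<q\text{ in }P_Z.
\]
Indeed, if (i) and (ii) fail, then both coordinates of $q-p$ are at most $R$ in absolute value. Both then exceed $2\delta$ in absolute value, and (T1) forces them to be positive. We say that $p$ has \emph{type} (i), (ii) or (iii) accordingly.

Fix a type and a set $I$ of $m$ uncrowded points. We claim that the order-preserving maps $u\colon P_Z\to[0,L]$ for which every point of $I$ has this type occupy volume at most $\rho^m\ee^{3L^2}$.

For type (iii), apply the transfer map \eqref{eq:transfer}. We have $w_p\leq2\delta$ for each $p\in I$, and the other coordinates range over a set of volume at most $V_L(P_{Z\setminus I})$. This proves the claim in this case.

For type (i), cut the square into at most $2L/R$ vertical strips of width at most $R$. List the points of $I$ in one strip as $p_1,\ldots,p_r$ by increasing $y$-coordinate. They are uncrowded, so successive $y$-coordinates differ by more than $2\delta$. In particular $2\delta(r-1)\leq L$. Let $q$ satisfy (T1) and (i) with $p=p_{j+1}$. Then $x_q>x_{p_j}$ and $y_q\geq y_{p_{j+1}}-2\delta>y_{p_j}$, so
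\[
u_{p_j}\leq u_q\leq u_{p_{j+1}}+2\delta.
\]
Hence $u_{p_j}+2\delta(j-1)$ is a weakly increasing sequence in $[0,2L]$. Such sequences have volume $(2L)^r/r!$. By the multinomial theorem, the product of these volumes over all strips is at most $(4L^2/R)^m/m!\leq\rho^m$. The other coordinates again contribute at most $\ee^{3L^2}$. Type (ii) is symmetric, and the claim is proved.

Sum over the at most $2^{2L^2}$ choices of $I$, and multiply by the bound $\ee^{3L^2}$ for the volume of the possible $v$. The labelings with at least $m$ uncrowded points of a given type then have volume at most
\[
2^{2L^2}\rho^m\ee^{6L^2}\leq\ee^{-L^2}.
\]
Reflecting the square and, where needed, reversing the values gives the same bound for the second point of a pair satisfying (T1), and for either point of a pair satisfying (T2). There are twelve types in all.

The canonical labelings have volume $\omega(|Z|)$, which is at least $1$ because $|Z|\leq2L^2$. So, with probability at least $1-12\ee^{-L^2}$, a random canonical labeling has at most $12\epsilon L^2$ uncrowded points in tight pairs. There are at most $\epsilon L^2$ crowded points. The image of the labeling is uniform, so the expected number of points with $\phi(p)\notin[\delta,L-\delta]^2$ is $O(L)$. Adding these contributions proves the lemma.
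\end{proof}

Fix $R$ and $\delta$ as in Lemma~\ref{lem:free}. The expected number of crowded points of $X$ is at most $16R\delta L^2\leq\epsilon L^2/100$. By Markov's inequality and \eqref{eq:typical},
\begin{equation}\label{eq:regular}
\PP(X\text{ is regular})\geq0.99-o(1).
\end{equation}

\subsection{Planting witnesses}
Divide $[0,L]^2$ into square \emph{cells} of side $\delta$. A \emph{site} is a cell that contains exactly four points of $X$, forming the pattern $2413$. We identify a site with these four points and call the leftmost one its \emph{anchor}. The expected number of sites is $\theta L^2$, where
\[
\theta=\ee^{-\delta^2}\delta^6/576\geq\delta^6/1600.
\]

For a set $S$ of sites, let $X^S$ be obtained from $X$ by deleting the three non-anchor points of each site in $S$. For $B\subseteq S$, let $\nu(S,B)$ be the probability that, in a uniformly random canonical labeling of $X^S$, the sites of $S$ with non-free anchors are exactly those in $B$.

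The following deterministic statement is where Bruhat maximality is used.

\begin{lem}\label{lem:plant}
For every set $B$ of sites,
\[
M(X^B)\geq\sum_S(\delta^6/96)^{|S|}\,\nu(S,B),
\]
where the sum is over all sets of sites $S\supseteq B$ with $|X^S|\geq L^2/2$.
\end{lem}
\begin{proof}
Let $\phi$ be a canonical labeling of $X^S$ in which the anchors of all sites in $S\setminus B$ are free. We extend it to a map $\psi$ on $X^B$. For each site $G\in S\setminus B$, with anchor $p$, give the three deleted points values within $\delta$ of $\phi(p)$ in each coordinate, so that $\psi$ is low on $G$. This requires three ordered $u$-values above $u_p$, two ordered $v$-values below $v_p$, and one $v$-value above $v_p$. The choices at $G$ therefore have volume $(\delta^3/6)(\delta^3/2)=\delta^6/12$.

Each new point differs from its anchor by at most $\delta$ in each of $x,y,u,v$. Since these anchors are free, $\psi$ is a labeling of $X^B$, apart from a null set of choices with ties. For the same reason, the switch of $\psi$ at any $G\in S\setminus B$ is a labeling. So every site in $S\setminus B$ is a witness for $\psi$.

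No site $G\notin S$ is a witness for $\psi$. Otherwise, restricting the switch to $X^S$ would make $G$ a witness for $\phi$, contrary to Lemma~\ref{lem:no-witness}. Thus $S\setminus B$ is exactly the set of sites outside $B$ that are witnesses for $\psi$, and different sets $S$ produce disjoint sets of labelings. By \eqref{eq:volume},
\[
M(X^B)\,\omega(|X^B|)\geq\sum_S(\delta^6/12)^{|S\setminus B|}\,\nu(S,B)\,\omega(|X^S|).
\]
Finally, $\omega(j-1)/\omega(j)=j/L^2\geq1/2$ for $j\geq L^2/2$. Hence $\omega(|X^S|)\geq8^{-|S\setminus B|}\,\omega(|X^B|)$, and the lemma follows.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:strict}}
\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Choose $\lambda>0$ so small that
\begin{equation}\label{eq:lambda}
\sqrt\lambda\leq\frac{\delta^6}{96}\qquad\text{and}\qquad\frac14\log\frac1\lambda-\frac1{25}\log\frac{200\,\ee}{\lambda\theta}\geq1.
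\end{equation}
Put $k=\lambda\theta L^2$ and $b=k/100$. Sample $X$, and form $S$ by selecting each site independently with probability $\lambda$. Then take a uniformly random canonical labeling $\phi$ of $X^S$. Let $B$ be the set of sites in $S$ whose anchors are not free.

We first bound $|B|$. Consider a cell in which $X^S$ has a single point $p$. The density of the event that $X$ itself has only the point $p$ in this cell is $\ee^{-\delta^2}$. The density of the event that the cell is a selected site with anchor $p$ is at most $\lambda\ee^{-\delta^2}\delta^6$. The cells are independent, and $\phi$ is independent of $S$ given $X^S$. So, conditionally on $X^S$ and $\phi$, each point of $X^S$ is the anchor of a selected site with probability at most $\lambda\delta^6$. By Lemma~\ref{lem:free},
\[
\E\bigl[\,|B|\,;\,X^S\text{ regular}\,\bigr]\leq14\epsilon\lambda\delta^6L^2\leq22400\,\epsilon k\leq0.03\,b.
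\]

Let $\mathcal E$ be the event that
\[
X\text{ is regular},\qquad|X^S|\geq L^2/2,\qquad|S|\geq k/2,\qquad|B|\leq b.
\]
The second and third conditions hold whp, since $|S|=(1+o(1))k$ whp and $k\leq L^2/576$. By \eqref{eq:regular} and Markov's inequality, $\PP(\mathcal E)\geq0.9$ for large $L$. Hence $\PP(\mathcal E\mid X)\geq1/2$ with probability at least $0.8$.

Fix an $X$ with this property. It is regular, so $N=|X|\leq2L^2$. Any given set $S$ is selected with probability at most $\lambda^{|S|}$. Therefore
\[
\sum_{|B|\leq b}\ \sum_S\lambda^{|S|}\,\nu(S,B)\geq\frac12,
\]
where the inner sum is over $S\supseteq B$ with $|S|\geq k/2$ and $|X^S|\geq L^2/2$. For such $S$, \eqref{eq:lambda} gives $(\delta^6/96)^{|S|}\geq\lambda^{|S|/2}\geq\lambda^{-k/4}\lambda^{|S|}$. Lemma~\ref{lem:plant} now yields
\[
\sum_{|B|\leq b}M(X^B)\geq\tfrac12\,\lambda^{-k/4}.
\]
This sum has at most $(\ee N/b)^b$ terms. By Lemma~\ref{lem:delete}, each term is at most $\binom N{3|B|}M(X)\leq(\ee N/b)^{3b}M(X)$. Since $\ee N/b\leq200\,\ee/(\lambda\theta)$, we conclude from \eqref{eq:lambda} that
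\[
\log M(X)\geq k\left(\frac14\log\frac1\lambda-\frac1{25}\log\frac{200\,\ee}{\lambda\theta}\right)-\log2\geq\lambda\theta L^2-\log2.
\]

This holds with probability at least $0.8$ for all large multiples $L$ of $\delta$. By \eqref{eq:M-limit}, we get $2\mu\geq\lambda\theta>0$. The last assertion follows from Theorem~\ref{thm:limit} applied to both $P$ and $\overline P$, with any $0<c<\ee^{2\mu}-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
Let $Z$ be a set of $n$ independent uniform points in the square. Its permutation $\sigma$, defined in Section~\ref{sec:canonical}, is uniform, so we may take $w=\sigma^{-1}$. As in the proof of Lemma~\ref{lem:canonical}, the linear extensions of $P_Z$ correspond to the elements $z\leq_Rw$. Those of $\overline P_Z$ correspond to the elements $a$ for which $aw$ is reduced, and these are exactly the elements of $S_n/U$. So $|U|=e(P_Z)$ and $|S_n/U|=e(\overline P_Z)$. Now apply Theorems~\ref{thm:limit} and~\ref{thm:strict}.
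\end{proof}

\subsection*{Statement on AI use}
The proofs and the text of this paper were produced by an AI system.

\end{document}
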